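\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\PM}{\mathbf{P}(\M)}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\Sig}{\mathfrak{G}}
\newcommand{\Rel}{\mathfrak{R}}
\newcommand{\Terms}{\mathfrak{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\rc}{\mathsf{rc}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\cont}{\mathsf{cont}}
\newcommand{\Magn}{\mathsf{Magn}}
\newcommand{\Stal}{\mathsf{Stal}}
\newcommand{\Pill}{\mathsf{Pill}}
\newcommand{\Arra}{\mathsf{Arra}}
\newcommand{\WInc}{\mathsf{WInc}}
\newcommand{\Inc}{\mathsf{Inc}}

\title{Clones of pigmented words by freeness, doubling, and exchanges}
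\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giraudo attached to every monoid $\M$ a clone of pigmented words. He proved that it realizes
the variety of monoids on which $\M$ acts by endomorphisms, and he obtained presentations and
normal forms for its quotients on magnets, stalactites, and pillars. We give short,
self-contained proofs of all these theorems for an arbitrary monoid $\M$. The realization
comes from a universal property, the presentation for magnets from doubling a word, and those
for stalactites and pillars from a single induction on inversions. This induction also gives a
presentation of the clone of pillars for all values of its two parameters, which Giraudo had
left open.
\end{abstract}

\section{Introduction}
The word problem of a variety asks whether two terms define the same operation in all of its
algebras. A satisfying way to solve it is to find a family of combinatorial objects, one for
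each operation, on which the substitution of terms can be carried out directly. Such a family
is a clone realization of the variety. Continuing his work on operads~\cite{Gir15},
Giraudo~\cite{Gir23} built from any monoid $\M$ a clone $\PM$ of words whose letters carry
elements of $\M$, called pigments.

The main results of~\cite{Gir23} lie on two levels. The central theorem
\cite[Section~3.3]{Gir23} states that $\PM$ realizes the variety of $\M$-pigmented monoids. Six
further theorems \cite[Section~5]{Gir23} give a presentation and a normal form for each of the
quotients $\Magn_{1,1}(\M)$, $\Stal_k(\M)$, and $\Pill_{1,1}(\M)$. On the first level, the
original proof checks the clone axioms by computation and normalizes terms by a double
induction. On the second, it equips each quotient with its own rewriting relations and compares
them, case by case, with the congruence, the normal form, and the equations.

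We prove all seven theorems without using any result of~\cite{Gir23}. The clone axioms and the
realization are obtained together from the freeness of pigmented words. The presentations are
then derived directly from the equations, with no normal form and no auxiliary rewriting
relation. One argument covers stalactites and pillars, and the fact that the relations under
study are clone congruences is a by-product. Finally, each normal form is reconstructed
explicitly from the invariants of its class, so no confluence argument is needed.

Several ingredients have earlier sources. Describing a variety through its free algebras is
standard~\cite{BS81}. For trivial $\M$, the magnets describe free regular band monoids, where
it is classical that a word is determined by its first and last occurrences. The idea of
passing through the square of a word appears in \cite[Section~5.1]{Gir23}. There the
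equivalence of $w$ and $ww$ has to be proved for a rewriting relation, whereas here it is an
axiom. Still for trivial $\M$, the $1$-stalactites form the stalactic monoid~\cite{HNT08}, whose
identities were axiomatized in~\cite{CJKM22,HZ21}. The pillars form the meet-stalactic monoid of
Aird and Ribeiro~\cite{AR23a,AR23b}, who generate its congruence by exchanges of adjacent
letters, give a basis of its identities, and relate its classes to linear extensions of posets.
This is the closest earlier work to Theorem~\ref{thm:exchange}, and it covers the unpigmented
case with both parameters equal to $1$. Our induction is the familiar one that connects two
linear extensions by adjacent transpositions; arguments of this kind are also used to derive
monoid identities, for instance in~\cite{Sap15}. What we add is that, once the occurrences of
each \emph{pigmented} letter are numbered, it handles all pigments and all parameters at once.

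Section~\ref{sec:clones} fixes the vocabulary. Section~\ref{sec:words} proves the realization
theorem, Theorem~\ref{thm:realization}. Section~\ref{sec:quotients} introduces the quotients and
presents $\Pill_{k,\ell}(\M)$ for all $k,\ell\geq 0$. Section~\ref{sec:hierarchy} contains the
three presentations (Theorems~\ref{thm:pres_magn}, \ref{thm:pres_stal},
and~\ref{thm:pres_pill}) and the three normal forms (Theorems~\ref{thm:desc_magn},
\ref{thm:desc_stal}, and~\ref{thm:desc_pill}). Two remaining questions close the text.

\subsubsection*{General notations and conventions}
We write $[n]$ for $\{1,\dots,n\}$ and $\epsilon$ for the empty word. A letter \emph{of a word}
means an occurrence in that word. The kernel of a map relates the elements with equal images.
Throughout, $\M$ is a monoid, finite or not, with unit $\e$.

\section{Clones and presentations} \label{sec:clones}
This section contains only definitions.

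\subsection{Clones and varieties}
A \emph{clone} $\mathcal C$ consists of disjoint sets $\mathcal C(n)$, $n \geq 0$, of elements
of \emph{arity} $n$, of \emph{projections} $\pi_1,\dots,\pi_n\in\mathcal C(n)$, and of
\emph{superpositions} $\mathcal C(n)\times\mathcal C(m)^n\to\mathcal C(m)$, written
$(f,\mathbf g)\mapsto f[\mathbf g]$, such that
\[
    \pi_i[\mathbf g]=g_i,\qquad f[\pi_1,\dots,\pi_n]=f,\qquad
    f[\mathbf g][\mathbf h]=f[g_1[\mathbf h],\dots,g_n[\mathbf h]].
\]
A \emph{clone congruence} is an equivalence relation that respects arities and superpositions.
The terms over a signature $\Sig$ form a clone $\Terms(\Sig)$ under substitution, the terms of
arity $n$ being those in the variables $\mathsf x_1,\dots,\mathsf x_n$. For a set $\Rel$ of pairs
of terms of equal arity, $\equiv_\Rel$ is the least clone congruence containing $\Rel$. A clone
\emph{realizes} the variety $(\Sig,\Rel)$, or has this \emph{presentation}, if it is isomorphic
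to $\Terms(\Sig)/{\equiv_\Rel}$.

\subsection{$\PS$-symbols}
A \emph{$\PS$-symbol} for an equivalence relation $\equiv$ is a map $\phi$ that is constant on
each class and satisfies $\phi(f)\equiv f$ for all $f$. Its image is a system of
representatives. When $\equiv$ is a clone congruence, the quotient is therefore isomorphic to
this image, with superposition $(f,\mathbf g)\mapsto\phi(f[\mathbf g])$ and projections
$\phi(\pi_i)$.

\section{The clone of pigmented words} \label{sec:words}
We show that pigmented words form free algebras and deduce the realization theorem.

\subsection{Pigmented monoids and pigmented words}
An \emph{$\M$-pigmented monoid} is a monoid with a left action of $\M$ by monoid endomorphisms.
The signature $\Sig_\M$ of this variety has a constant $\one$, a binary product $\star$, and a
unary operation $\alpha\cdot{}$ for each $\alpha\in\M$. Its set $\Rel_\M$ of axioms is
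\begin{align*}
    (\mathsf x_1\star\mathsf x_2)\star\mathsf x_3
        &=\mathsf x_1\star(\mathsf x_2\star\mathsf x_3),
    & \one\star\mathsf x_1&=\mathsf x_1=\mathsf x_1\star\one,\\
    \alpha\cdot(\mathsf x_1\star\mathsf x_2)
        &=(\alpha\cdot\mathsf x_1)\star(\alpha\cdot\mathsf x_2),
    & \alpha\cdot\one&=\one,\\
    \alpha\cdot(\beta\cdot\mathsf x_1)&=(\alpha\beta)\cdot\mathsf x_1,
    & \e\cdot\mathsf x_1&=\mathsf x_1.
\end{align*}

A \emph{pigmented letter} $i^\alpha$ has a \emph{value} $i\geq1$ and a \emph{pigment}
$\alpha\in\M$. Let $\PM(n)$ be the set of words on the pigmented letters with values in $[n]$.
It is a pigmented monoid: the product is concatenation, and $\alpha$ acts by multiplying every
pigment on the left. Given $w=i_1^{\alpha_1}\cdots i_r^{\alpha_r}\in\PM(n)$ and elements
$\mathbf a=(a_1,\dots,a_n)$ of a pigmented monoid $A$, set
\begin{equation} \label{eq:evaluation}
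    w[\mathbf a]:=(\alpha_1\cdot a_{i_1})\star\dots\star(\alpha_r\cdot a_{i_r})\star\one.
\end{equation}
For $A=\PM(m)$, this formula defines the superpositions of $\PM$. The projections are the words
$i^\e$. The same formula with $a_i=\mathsf x_i$, bracketed from the right, defines a term
$\rc(w)$, the \emph{right comb} of $w$.

\begin{lemma} \label{lem:free}
The map $w\mapsto w[\mathbf a]$ is the unique morphism of pigmented monoids $\PM(n)\to A$ that
sends each $i^\e$ to $a_i$.
\end{lemma}
\begin{proof}
Since $i^\alpha=\alpha\cdot i^\e$, Formula~\eqref{eq:evaluation} is forced. It defines a monoid
morphism. It commutes with the action because the monoid morphisms
$w\mapsto(\beta\cdot w)[\mathbf a]$ and $w\mapsto\beta\cdot(w[\mathbf a])$ both send $i^\alpha$
to $(\beta\alpha)\cdot a_i$.
\end{proof}

\subsection{Clone realization}

\begin{theorem} \label{thm:realization}
For every monoid $\M$, $\PM$ is a clone, and it realizes the variety of $\M$-pigmented monoids.
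\end{theorem}
\begin{proof}
Let $\mathcal Q:=\Terms(\Sig_\M)/{\equiv_{\Rel_\M}}$. Since $\equiv_{\Rel_\M}$ is a clone
congruence containing the axioms, each $\mathcal Q(n)$ is a pigmented monoid, generated by the
classes of the variables. By Lemma~\ref{lem:free}, the map $\rho$ that sends $w$ to the class
of $\rc(w)$ is a surjective morphism $\PM(n)\to\mathcal Q(n)$.

Defining the same operation on every pigmented monoid is a clone congruence on terms, and it
contains $\Rel_\M$. So if $\rho(w)=\rho(w')$, then $\rc(w)$ and $\rc(w')$ have the same
evaluation at $(1^\e,\dots,n^\e)$ in $\PM(n)$. These evaluations are $w$ and $w'$. Hence $\rho$
is bijective.

For $\mathbf q\in\PM(m)^n$, the maps $w\mapsto\rho(w[\mathbf q])$ and
$w\mapsto\rho(w)[\rho(q_1),\dots,\rho(q_n)]$ are morphisms $\PM(n)\to\mathcal Q(m)$ that agree
on every $i^\e$, so they are equal. Thus $\rho$ carries the superpositions and projections of
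$\PM$ to those of the clone $\mathcal Q$. This proves both assertions.
\end{proof}

By~\eqref{eq:evaluation}, applying a monoid morphism $\M\to\M'$ to all pigments gives a clone
morphism $\PM\to\mathbf P(\M')$. As this is done letter by letter, $\mathbf P$ is a functor that
preserves injections and surjections.

\subsection{Presentations of quotients}
An \emph{equation} $u\approx v$ is a pair of pigmented words of the same arity. Given a set $E$
of equations, a \emph{step} of $E$ replaces one of the words
\[
    p\,(\alpha\cdot u[\mathbf q])\,p',\qquad p\,(\alpha\cdot v[\mathbf q])\,p'
\]
by the other. Here $u\approx v$ is in $E$, $\alpha\in\M$ acts after the superposition, and $p$,
$p'$, and the $q_i$ are words of a common arity. Write $w\sim_E w'$ if a finite sequence of
steps leads from $w$ to $w'$.

\begin{lemma} \label{lem:steps}
The relation $\sim_E$ is the least clone congruence of $\PM$ containing $E$. The clone
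$\PM/{\sim_E}$ has the presentation obtained from $(\Sig_\M,\Rel_\M)$ by adding the pairs
$(\rc(u),\rc(v))$ for $u\approx v$ in $E$.
\end{lemma}
\begin{proof}
Steps are preserved by concatenation with a word, by the action of $\M$, and by the morphisms
$w\mapsto w[\mathbf r]$. By~\eqref{eq:evaluation}, $\sim_E$ is therefore a clone congruence, and
it contains $E$. Any clone congruence containing $E$ contains all steps, because
$p\,(\alpha\cdot u[\mathbf q])\,p'=(1^\e2^\alpha3^\e)[p,u[\mathbf q],p']$. Finally, through
$\rho$, the congruences of $\PM$ containing $E$ correspond to the congruences of
$\Terms(\Sig_\M)$ containing $\Rel_\M$ and the added pairs.
\end{proof}

We say that $E$ \emph{presents} $\PM/{\equiv}$ if the equivalence relation $\equiv$ equals
$\sim_E$. By Lemma~\ref{lem:steps}, this shows at once that the quotient is a clone and that it
has the corresponding presentation.

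\section{Deletions and exchanges} \label{sec:quotients}
We define the quotients and the two families of equations that govern them.

\subsection{Invariants of pigmented words}
A letter of $w$ is a \emph{left $k$-witness} if fewer than $k$ letters of the same value precede
it. It is a \emph{right $\ell$-witness} if fewer than $\ell$ such letters follow it. Let
$\first_k(w)$ and $\last_\ell(w)$ be the subwords formed by these two kinds of letters, and let
the \emph{content} $\cont(w)$ be the multiset of pigmented letters of $w$. Directly from the
definition,
\begin{equation} \label{eq:erase}
    \first_k(pqr)=\first_k(pr)
    \quad\text{if every value of $q$ occurs at least $k$ times in $p$,}
\end{equation}
and the mirror statement holds for $\last_\ell$.

For $k,\ell\geq0$, the quotients of~\cite{Gir23} are
\[
    \Magn_{k,\ell}(\M):=\PM/\ker(\first_k,\last_\ell),\qquad
    \Pill_{k,\ell}(\M):=\PM/\ker(\first_k,\last_\ell,\cont),
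\]
the kernels being taken within each arity. Since $\first_0$ and $\last_0$ are constant, they
include $\Arra_k(\M):=\Magn_{k,0}(\M)$, $\Stal_k(\M):=\Pill_{k,0}(\M)$, and
$\WInc(\M):=\Pill_{0,0}(\M)$.

\subsection{Equations}
In equations, $x$, $y$, $z_j$, $t_j$ denote distinct values, an omitted pigment is $\e$, and
Greek letters range over $\M$. Set
\[
    L:=x^{\alpha_1}z_1\cdots x^{\alpha_k}z_k,\qquad
    R_x:=t_1x^{\beta_1}\cdots t_\ell x^{\beta_\ell},\qquad
    R_y:=t_1y^{\beta_1}\cdots t_\ell y^{\beta_\ell}.
\]
The set $D_{k,\ell}$ of \emph{deletions} consists of the equations
\begin{equation} \label{eq:deletion}
    L\,x^\gamma\,R_x\approx L\,R_x,
\end{equation}
and the set $X_{k,\ell}$ of \emph{exchanges} consists of the equations
\begin{align}
    L\,x^\gamma y\,R_x&\approx L\,y\,x^\gamma\,R_x, \label{eq:exchange_1}\\
    L\,x^\gamma y^\delta\,R_y&\approx L\,y^\delta x^\gamma\,R_y. \label{eq:exchange_2}
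\end{align}

\begin{lemma} \label{lem:sound}
The steps of $D_{k,\ell}$ and $X_{k,\ell}$ preserve $\first_k$ and $\last_\ell$. Those of
$X_{k,\ell}$ also preserve the content.
\end{lemma}
\begin{proof}
In a step, the factors that replace the occurrences of $x$ differ only in their pigments, and
likewise for $y$. The factor coming from $x^\gamma$ follows the $k$ such factors coming from
$L$. By~\eqref{eq:erase}, erasing it does not change $\first_k$, and afterwards the two sides
coincide. For $\last_\ell$, erase the factor coming from $x^\gamma$ in~\eqref{eq:deletion}
and~\eqref{eq:exchange_1}, and the one coming from $y^\delta$ in~\eqref{eq:exchange_2}.
Exchanges only permute letters, so they preserve the content.
\end{proof}

\subsection{Deleting letters}

\begin{lemma} \label{lem:delete}
Steps of $D_{k,\ell}$ reduce any word to the subword formed by the letters that are left
$k$-witnesses or right $\ell$-witnesses.
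\end{lemma}
\begin{proof}
Any other letter $i^\gamma$ has $k$ letters of value $i$ before it and $\ell$ after it.
Substituting $i^\e$ for $x$ and the intervening factors for the $z_j$ and $t_j$
in~\eqref{eq:deletion} deletes it. The witnesses stay the same, so this can be repeated.
\end{proof}

For $\ell=0$ this subword is $\first_k(w)$. With Lemma~\ref{lem:sound}, it follows that
$D_{k,0}$ presents $\Arra_k(\M)$. For trivial $\M$ and $k=1$, these are the left-regular band
monoids.

\subsection{Exchanging letters}

\begin{theorem} \label{thm:exchange}
For every monoid $\M$ and all $k,\ell\geq0$, the set $X_{k,\ell}$ presents
$\Pill_{k,\ell}(\M)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sound}, it suffices to connect by steps two words $u$ and $v$ on which
$\first_k$, $\last_\ell$, and $\cont$ agree. In each word, number the occurrences of each
pigmented letter from left to right. Then $u$ and $v$ are two orderings of one set of numbered
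letters. An \emph{inversion} is a pair that they order differently. We use induction on the
number of inversions.

Among the occurrences of a given pigmented letter, the left $k$-witnesses come first. Their
numbers can therefore be read off the word $\first_k(u)=\first_k(v)$. Hence
\begin{equation} \label{eq:witnesses}
    \text{$u$ and $v$ have the same left $k$-witnesses, in the same order.}
\end{equation}
The same holds for right $\ell$-witnesses, since numbering from right to left matches the
letters of $u$ and $v$ in the same way.

If $u\neq v$, some inversion is adjacent in $u$: we have $u=p\,ab\,q$, with $b$ before $a$ in
$v$. We claim that the value of $a$ or that of $b$ occurs at least $k$ times in $p$. Suppose
not. Then $a$ is a left $k$-witness. So is $b$: if the two values differ, this is seen in $u$,
and if they are equal, it is seen in $v$, where $b$ precedes the witness $a$. This
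contradicts~\eqref{eq:witnesses}. By symmetry, one of the two values occurs at least $\ell$
times in $q$.

Name the two letters $i^\gamma$ and $j^\delta$, so that $i$ occurs at least $k$ times in $p$.
If $i$ occurs at least $\ell$ times in $q$, use~\eqref{eq:exchange_1} with $x\mapsto i^\e$ and
$y\mapsto j^\delta$. Otherwise $j$ does, and we use~\eqref{eq:exchange_2} with $x\mapsto i^\e$
and $y\mapsto j^\e$. In both cases, with the intervening factors substituted for the other
variables, one step turns $u$ into $p\,ba\,q$.

This word has the same invariants, by Lemma~\ref{lem:sound}. Equal pigmented letters never form
an inversion, so the step leaves the numbering intact and removes exactly one inversion.
\end{proof}

\section{Three clones of the hierarchy} \label{sec:hierarchy}
For each of the three quotients, we recall the normal form of~\cite{Gir23}, prove that it is a
$\PS$-symbol, and derive the presentation given there.

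Fix a total order on $\M$. Letters are sorted by value, and then by pigment. A letter of a word
is \emph{single} if no other letter has its value. Otherwise it is \emph{opening},
\emph{closing}, or \emph{inner}, according as it is the first of its value, the last, or
neither. We call this its \emph{type}. Thus $\first_1$ keeps the single and opening letters,
and $\last_1$ keeps the single and closing letters.

\subsection{On magnets}

\subsubsection{Description}
Consider the following rules.
\begin{itemize}
    \item[(M1)] Delete an inner letter.
    \item[(M2)] Replace a factor $ab$ by $ba$, if $a$ is opening or inner, $b$ is closing, and
    their values differ.
    \item[(M3)] Replace a factor $aa$, made of two equal pigmented letters, by $a$.
\end{itemize}
A \emph{magnet} is a word to which no rule applies. The word $\PS_{\Magn}(w)$ is obtained from
$w$ by applying (M1) as long as possible, then (M2), and then (M3). For instance, the three
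stages give
\[
    1^\alpha2^\beta1^\beta1^\alpha3^\alpha2^\alpha
    \;\to\;1^\alpha2^\beta1^\alpha3^\alpha2^\alpha
    \;\to\;1^\alpha1^\alpha2^\beta3^\alpha2^\alpha
    \;\to\;1^\alpha2^\beta3^\alpha2^\alpha.
\]

\begin{lemma} \label{lem:magnet}
A magnet $w$ is determined by $F:=\first_1(w)$ and $G:=\last_1(w)$.
\end{lemma}
\begin{proof}
Replace each single letter $a$ of $w$ by $aa$, and call the result $w'$. Since $w$ has no factor
$aa$, it can be recovered from $w'$. Every value of $w'$ occurs exactly twice, so
$w'=F_1g_1\cdots F_rg_r$, where the $g_j$ are the closing letters, $G=g_1\cdots g_r$, and
$F=F_1\cdots F_r$. Doubling single letters creates no place to apply (M2), so each nonempty
$F_j$ ends with the value of $g_j$. Thus $F_1\cdots F_j$ contains the values of
$g_1,\dots,g_j$ and ends with one of them. As the values in $F$ are distinct, it is the
shortest prefix of $F$ containing these values. So $F$ and $G$ determine $w'$.
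\end{proof}

\begin{theorem} \label{thm:desc_magn}
The map $\PS_{\Magn}$ is well defined and is a $\PS$-symbol for $\ker(\first_1,\last_1)$. Its
image is the set of magnets, which is therefore isomorphic to $\Magn_{1,1}(\M)$.
\end{theorem}
\begin{proof}
Rules (M1) and (M3) preserve $\first_1$ and $\last_1$ by~\eqref{eq:erase} and its mirror, and
they shorten the word. Rule (M2) preserves all types and exchanges neither two letters of
$\first_1$ nor two letters of $\last_1$, so it preserves both subwords. It decreases the sum of
the positions of the closing letters. Hence the three stages stop, at a word equivalent to $w$.

No inner letter remains after the first stage, and the second creates none. The third only
merges an opening letter and a closing letter into a single one, which takes no part in (M1) or
(M2). So the result is a magnet. By Lemma~\ref{lem:magnet}, it is the only magnet in the class
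of $w$, and all the assertions follow.
\end{proof}

\subsubsection{Presentation}

\begin{theorem} \label{thm:pres_magn}
The clone $\Magn_{1,1}(\M)$ is presented by the set $E$ of equations
\[
    xx\approx x,\qquad x^\alpha z\,x^\gamma t\,x^\beta\approx x^\alpha z\,t\,x^\beta.
\]
\end{theorem}
\begin{proof}
The second family is $D_{1,1}$, and a step of the first equation replaces a factor $qq$ by $q$
or conversely. All steps preserve $\first_1$ and $\last_1$, by Lemma~\ref{lem:sound} and
by~\eqref{eq:erase} and its mirror. Conversely, the left $1$-witnesses of $ww$ lie in its first
half and the right $1$-witnesses in its second half. By Lemma~\ref{lem:delete},
\[
    w\sim_E ww\sim_E\first_1(w)\,\last_1(w). \qedhere
\]
\end{proof}

For trivial $\M$, this is the realization of the variety of regular band monoids.

\subsection{On stalactites}

\subsubsection{Description}
Let $\PS_{\Stal}(w)$ be the word $\first_k(w)$ followed by the other letters of $w$ in sorted
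order. The words of this form are the \emph{$k$-stalactites}.

\begin{theorem} \label{thm:desc_stal}
For every $k\geq0$, the map $\PS_{\Stal}$ is a $\PS$-symbol for $\ker(\first_k,\cont)$. The set
of $k$-stalactites is therefore isomorphic to $\Stal_k(\M)$.
\end{theorem}
\begin{proof}
The word $\PS_{\Stal}(w)$ is determined by $\first_k(w)$ and $\cont(w)$, and it has the same
content as $w$. Every value of its sorted part occurs $k$ times in $\first_k(w)$.
By~\eqref{eq:erase}, its image under $\first_k$ is $\first_k(w)$.
\end{proof}

\subsubsection{Presentation}
Let $K:=x^{\alpha_1}z_1x^{\alpha_2}\cdots z_{k-1}x^{\alpha_k}$, with $K:=\epsilon$ when $k=0$.

\begin{theorem} \label{thm:pres_stal}
For every $k\geq0$, the clone $\Stal_k(\M)$ is presented by the set $E$ of equations
\[
    K\,y\,x^\gamma\approx K\,x^\gamma y.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:exchange}, it suffices to derive $E$ and $X_{k,0}$ from each other. We have
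$L=Kz_k$, where $z_0$ stands for $\epsilon$. Substituting $\epsilon$ for $z_k$
in~\eqref{eq:exchange_1} gives $E$. Conversely,
\[
    K\,z_k\,x^\gamma y^\delta\sim_E K\,x^\gamma z_k\,y^\delta\sim_E K\,z_k\,y^\delta x^\gamma,
\]
which gives~\eqref{eq:exchange_2} and, with $\delta=\e$, also~\eqref{eq:exchange_1}.
\end{proof}

For $k=0$ all these equations are instances of $yx\approx xy$, which thus presents $\WInc(\M)$.
For trivial $\M$ this realizes commutative monoids, and it also settles the remaining quotient
$\Inc_k$ of~\cite{Gir23}, which records the multiplicity of each value truncated at $k$. Add to
commutativity the equation between the products of $k+1$ and of $k$ copies of $x$. Its steps
preserve truncated multiplicities, and they lower to $k$ any larger multiplicity in a sorted
word. So the two equations present $\Inc_k$. The case $k=1$ gives bounded semilattices.

\subsection{On pillars}

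\subsubsection{Description}
The word $\PS_{\Pill}(w)$ is obtained from $w$ in three stages.
\begin{itemize}
    \item[(P1)] Gather the inner letters of each value just after its opening letter.
    \item[(P2)] Sort each of these groups of inner letters.
    \item[(P3)] Taking the closing letters from right to left, push each one to the right until
    it meets a closing letter, a single letter, or the end of the word.
\end{itemize}
The words so obtained are the \emph{pillars}. For instance, the pillar of
$1^\alpha2^\beta1^\alpha3^\alpha2^\alpha2^\beta3^\beta$ is
$1^\alpha2^\beta2^\alpha3^\alpha1^\alpha2^\beta3^\beta$.

\begin{theorem} \label{thm:desc_pill}
The map $\PS_{\Pill}$ is a $\PS$-symbol for $\ker(\first_1,\last_1,\cont)$. The set of pillars
is therefore isomorphic to $\Pill_{1,1}(\M)$.
\end{theorem}
\begin{proof}
The three stages permute the letters and preserve their types. They never exchange two letters
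of $\first_1$ or two letters of $\last_1$. So $\PS_{\Pill}(w)$ is equivalent to $w$.

The content of $w$ tells which letters are single. Cut both subwords at these letters:
\[
    \first_1(w)=F_0\,s_1F_1\cdots s_rF_r,\qquad \last_1(w)=G_0\,s_1G_1\cdots s_rG_r.
\]
The inner letters are what remains of the content after removing the $s_j$ and the letters of
the $F_j$ and $G_j$. Let $\widehat F_j$ be obtained from $F_j$ by inserting after each letter
the sorted inner letters of its value. After (P1) and (P2), the single letters cut the word into
$r+1$ factors, and the factor of index $j$ is a shuffle of $\widehat F_j$ and $G_j$. Stage (P3)
moves $G_j$ to the end of this factor. Hence
\[
    \PS_{\Pill}(w)=\widehat F_0G_0\;s_1\;\widehat F_1G_1\cdots s_r\;\widehat F_rG_r,
\]
which depends only on $\first_1(w)$, $\last_1(w)$, and $\cont(w)$.
\end{proof}

\subsubsection{Presentation}

\begin{theorem} \label{thm:pres_pill}
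The clone $\Pill_{1,1}(\M)$ is presented by the equations
\[
    x^\alpha z\,x^\gamma y\,t\,x^\beta\approx x^\alpha z\,y\,x^\gamma t\,x^\beta,\qquad
    x^\alpha z\,x^\gamma y^\delta t\,y^\beta\approx x^\alpha z\,y^\delta x^\gamma t\,y^\beta.
\]
\end{theorem}
\begin{proof}
This is the case $k=\ell=1$ of Theorem~\ref{thm:exchange}.
\end{proof}

\section{Open questions and future work}
The last question of~\cite{Gir23} asks for presentations and descriptions of
$\Magn_{k,\ell}(\M)$ and $\Pill_{k,\ell}(\M)$ for all $k$ and $\ell$.
Theorem~\ref{thm:exchange} supplies the presentation of the second family. Two parts of the
question are not treated here.

\subsection*{Magnets with larger parameters}
The proof of Theorem~\ref{thm:pres_magn} uses $xx\approx x$ to separate the left witnesses from
the right ones. This equation fails in $\Magn_{k,\ell}(\M)$ as soon as $k$ or $\ell$ exceeds
$1$. Which equations must then be added to $D_{k,\ell}$?

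\subsection*{Pillars with larger parameters}
Each class of $\Pill_{k,\ell}(\M)$ is finite, so its lexicographically least word provides a
$\PS$-symbol. It would be more informative to have representatives given by a closed formula,
like the one in the proof of Theorem~\ref{thm:desc_pill}.

\end{document}
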